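\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\ff{\mathbb F}
\def\la{\lambda}
\def\var{\varepsilon}
\def\mcr{\mathcal R}
\def\mch{\mathcal H}
\def\mcz{\mathcal Z}
\def\bE{\mathbf E}
\def\bJ{\mathbf J}
\def\Id{\operatorname{Id}}
\def\diag{\operatorname{diag}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Res{\operatorname{Res}}
\def\sign{\operatorname{sign}}

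\title{On rigidity of phase-lock areas in model of overdamped Josephson junction with arbitrary analytic drive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An overdamped Josephson junction with a periodic drive $f$ obeys the equation $\omega\phi'=-\sin\phi+B+Af(\tau)$. For $f=\cos\tau$ each of its {\it phase-lock areas} is an infinite garland (Klimenko, Romaskevich), and the {\it constrictions} of the garland lie on the line $B=r\omega$, where $r$ is the rotation number (Bibilo, Glutsyuk). We find which analytic drives have these properties. Let the primitive of $f$ be a Morse function with distinct critical values. We show that 1) if a single area with $r\neq0$ is a garland for uncountably many $\omega$, then $f$ is even up to a shift, and for even $f$ all the areas are garlands; 2) if in addition its constrictions lie on the line $B=r\omega$, then $f$ is a sinusoid. Similar characterizations are proved for all analytic drives. We also solve the inverse problem: 3) the three-dimensional phase-lock portrait determines an analytic drive up to shift and time reversal, and one area with $r\neq0$ suffices if the zeros of the drive are simple. The proofs use differential transcendence of the Gamma function, which enters the monodromy through Landau--Zener phases.
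\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Model with an arbitrary drive. Brief description of main results}

The phase difference $\phi$ across an overdamped Josephson junction fed by a periodic current satisfies the equation
\begin{equation}\omega\frac{d\phi}{d\tau}=-\sin\phi+B+Af(\tau),\qquad A,\omega>0,\label{jos}\end{equation}
see \cite{lich}. Throughout the paper a {\it drive} $f$ is a non-constant real-analytic function with least period $2\pi$ and zero mean. We set $F(\tau)=\int_0^\tau f$. With $\theta=\phi+\frac\pi2$ the equation becomes
\begin{equation}\frac{d\theta}{d\tau}=a\cos\theta+\ell+sf(\tau),\qquad a=\frac1\omega,\ \ \ell=\frac B\omega,\ \ s=\frac A\omega.\label{jostor}\end{equation}
Its {\it rotation number} is $\rho=\lim_{\tau\to\infty}\theta(\tau)/\tau$.

\begin{definition}
For $r\in\zz$ the {\it phase-lock area} $L_r(\omega)$ is the set $\{(B,A)\mid A>0,\ \rho=r\}$. Its {\it axis} is the line $B=r\omega$. A {\it constriction} is a parameter value at which the time $2\pi$ map of (\ref{jostor}) is the identity of the circle. An area is a {\it garland} if it contains constrictions with arbitrarily large $A$. It is a {\it straight garland} if such constrictions can be found on its axis.
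\end{definition}

Horizontal sections of the areas are the Shapiro steps of the current-voltage curve. At a constriction the step shrinks to a point. The following facts are known.

1) Whatever the drive, phase-lock occurs only at integer rotation numbers, because the time $2\pi$ map is M\"obius \cite{buch2,IRF}.

2) For $f=\cos\tau$ every area is a garland \cite{RK}.

3) For $f=\cos\tau$ every constriction has $B\in\omega\zz$ \cite{gkfs}. Moreover, it lies on the axis of its area \cite{bibgl}.

4) For $f=\cos\tau$ the constrictions form analytic curves as $\omega$ varies \cite{bibgl}. Glutsyuk \cite{g23} described their germs at $\omega=\infty$ and showed that the Poincar\'e map of a Painlev\'e 3 foliation sends each germ to the next one. See \cite{g26,tert} for recent work on this drive.

Facts 2)--4) are surprising. The identity has codimension three in the M\"obius group, so one expects no constrictions in a generic plane $\omega=const$. Evenness of the cosine lowers the codimension to two, see \cite{RK}, but it does not explain 3), whose proof rests on the double confluent Heun equation. Alexandrov and Glutsyuk \cite{ag} constructed a deformation of the model in which 1) survives and the constrictions break. Glutsyuk and Rybnikov \cite{gr} proved a converse to 1) with respect to the nonlinearity $\sin\phi$. It is thus natural to ask: {\it which drives produce garlands, and which produce straight ones?}

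We show that reflection symmetry is the only source of garlands and that the sinusoid is the only source of straight garlands (Theorems \ref{thgarl} and \ref{thall}). The same method shows that the drive can be recovered from one phase-lock area (Theorem \ref{thinv}). We know of no earlier converse to 2) or 3), and of no earlier uniqueness theorem of this kind.

\subsection{Garlands and alignment of constrictions}

\begin{definition}
A drive is {\it symmetric} if it is even after a shift of $\tau$. It is {\it harmonic} if it equals $C\cos(\tau-\tau_0)$. A number $c\in(\min f,\max f)$ is a {\it good level} if it is a regular value of $f$ and $F$ takes distinct values at the points of $f^{-1}(c)\subset\rr/2\pi\zz$. A drive is {\it regular} if $0$ is a good level, i.e., if $F$ is a Morse function with distinct critical values.
\end{definition}

For example, a drive having two zeros per period, both simple, is regular. Here is our first main result.

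\begin{theorem}\label{thgarl}
Let $f$ be a regular drive, and let $r\in\zz\setminus\{0\}$.

1) If $L_r(\omega)$ is a garland for uncountably many $\omega$, then $f$ is symmetric. Conversely, if $f$ is symmetric, then all the areas are garlands for all $\omega$.

2) If $L_r(\omega)$ is a straight garland for uncountably many $\omega$, then $f$ is harmonic.
\end{theorem}

\begin{example}
Let $f=\cos\tau+C\cos(2\tau+\tau_0)$, $0<|C|<\frac12$, and let $r\neq0$. This drive is regular. If $\tau_0\notin\pi\zz$, then for all but countably many $\omega$ the area $L_r(\omega)$ has no constrictions above some height. If $\tau_0\in\pi\zz$, it is a garland, but for all but countably many $\omega$ all its high constrictions lie off the axis.
\end{example}

Regularity can be dropped if we look at many areas at once. By a {\it sector} we mean a set $\{A>0,\ -B/A\in I\}$, where $I\subset(\min f,\max f)$ is a non-empty open interval. A set {\it fills} a sector if the distance to the set is bounded on the sector.

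\begin{theorem}\label{thall}
Let $f$ be an arbitrary drive.

1) It is symmetric, if and only if for uncountably many $\omega$ the constrictions fill some sector.

2) It is harmonic, if and only if for uncountably many $\omega$ the constrictions with $B\in\omega\zz$ fill some sector.

In both cases the condition then holds for every $\omega$.
\end{theorem}

\subsection{The inverse problem}

A shift or a reversal of time in the drive does not change the rotation number; for the reversal, replace $(\theta,\tau)$ by $(-\theta,-\tau)$. Our second main result says that there is no other ambiguity.

\begin{theorem}\label{thinv}
Let $f$, $\tilde f$ be drives with phase-lock areas $L_r$, $\tilde L_r$. Let $\Omega$ be an infinite set of frequencies with $\inf\Omega>0$. Assume one of the following conditions:

(i) the zeros of both drives are simple, and for some $r\neq0$ one has $L_r(\omega)=\tilde L_r(\omega)$ for all $\omega\in\Omega$;

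(ii) $L_r(\omega)=\tilde L_r(\omega)$ for all $r\in\zz$ and $\omega\in\Omega$.

\noindent Then $\tilde f(\tau)=f(\pm\tau+\tau_0)$ for some $\tau_0$.
\end{theorem}

\subsection{Complements and an open problem}

For drives with two zeros, Theorem \ref{thgarl} has a version at one frequency.

\begin{theorem}\label{thone}
Let a drive have two zeros per period, both simple. Fix any $\omega>0$. If infinitely many areas $L_r(\omega)$ are garlands, then the drive is symmetric. If infinitely many of them are straight garlands, then it is harmonic.
\end{theorem}

\begin{remark}
The condition $r\neq0$ in Theorem \ref{thgarl} is necessary. For $f=\cos\tau+\frac1{10}\cos3\tau$ the change $(\theta,\tau)\mapsto(\pi-\theta,\tau+\pi)$ shows that $L_0$ is symmetric in the $A$-axis. Hence it is a straight garland.

Analyticity is necessary in Theorem \ref{thinv}. Take two smooth asymmetric pulses $P$, $Q$ of different heights, with zero means and supports in $(0,\frac\pi3)$. Concatenate them in the orders $PPQQPQ$ and $QPQQPP$. A word in two matrices from $SL_2$ has the same trace as the reversed word. Hence the two drives have the same phase-lock areas, although they do not differ by a shift or reversal.
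\end{remark}

\begin{remark}
For imaginary $a$ the linear system (\ref{lin}) below describes a driven two-level quantum system, and scalar monodromy means an exact crossing of quasienergies. For the cosine drive such crossings occur at integer detuning $\ell$ \cite{kc}; other waveforms were studied in \cite{cref}. Propositions \ref{psym} and \ref{pal} allow complex $a$, so the proof of Theorem \ref{thgarl} also gives the following. Let $f$ be regular and $r\in\zz\setminus\{0\}$. Suppose that for uncountably many $a\in i\rr_+$ there are crossings with $s\to+\infty$, $\ell\to r$. Then $f$ is symmetric. If they have $\ell=r$, then $f$ is harmonic.
\end{remark}

\begin{problem}
The exceptional frequencies in Theorems \ref{thgarl} and \ref{thall} are those of isolated constrictions, about which our method says nothing. Is one frequency enough in Theorem \ref{thgarl} when $f$ is a trigonometric polynomial?
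\end{problem}

\subsection{Plan of the proof of main results}

In Subsection 2.1 we construct constrictions for symmetric drives. The rest of the paper deals with the opposite implications.

In Subsection 2.2 we expand the monodromy to all orders, as $s\to\infty$. It is a product of Landau--Zener matrices, one for each sign change of $\ell+sf$. The $j$-th matrix depends on an exponent $\kappa_j$ and on a phase that contains $\log\Gamma(1-i\kappa_j)$. Normal forms of this type are due to Colin de Verdi\`ere, Lombardi and Pollet \cite{clp}; we prove the version that we need. In Subsection 2.3 we show that $\kappa_j$ determines the germ of the drive at the sign change.

In Subsection 2.4 we replace a sequence of constriction curves going to infinity by one formal curve, on which $\la=a^2/s$ is a free variable.

The key step is made in Subsection 2.5. By an extension of H\"older's theorem, the Gamma phases at non-congruent sign changes are differentially independent. An argument of Ax \cite{ax} then gives derivations that preserve the equations of the formal curve and move these phases arbitrarily.

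In Subsections 2.6--2.8 we show that the parameters $s$ and $\ell$ cannot compensate such motions. So some sign changes are congruent, and the theorems follow.

\section{Proof of main results}

\subsection{The linear system. Existence of constrictions}

Set $\bE=\diag(1,-1)$ and $\bJ=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Putting $e^{i\theta}=Y_1/Y_2$ identifies (\ref{jostor}) with the projectivization of the system
\begin{equation}Y'=\tfrac i2\big((\ell+sf(\tau))\bE+a\bJ\big)Y.\label{lin}\end{equation}
Let $M$ be its monodromy matrix over $[0,2\pi]$. For real parameters $M\in SU(1,1)$, and the constrictions are given by $M=\pm\Id$. The function $\rho$ is continuous and non-decreasing in $\ell$, and $|\rho-\ell|\leq a$. So each horizontal section of $L_r$ is a segment or a point, and $\tr M=\pm2$ at its ends.

The next estimates are of the type obtained in \cite{RK}.

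\begin{proposition}\label{pfirst}
Let $a$ be bounded, $s\to+\infty$, and let $-\ell/s$ stay in a compact set of regular values of $f$ not containing $f(0)$. Then $\rho=\ell+O(s^{-1/2})$, $M_{11}=e^{i\pi\ell}+O(s^{-1/2})$, and
\begin{equation}M_{12}=ia\sqrt{\frac\pi{2s}}\sum_j|f'(\tau_j)|^{-1/2}e^{-i(\ell(\tau_j-\pi)+sF(\tau_j)+\eta_j\pi/4)}+O(s^{-1}).\label{m12}\end{equation}
Here $\tau_j\in(0,2\pi)$ are the roots of $\ell+sf$, and $\eta_j=\sign f'(\tau_j)$.
\end{proposition}

\begin{proof}
Put $\Phi=\ell\tau+sF$ and $Y=e^{i\Phi\bE/2}U$. Then $U'=QU$, where $Q$ is off-diagonal with entries $\pm\frac{ia}2e^{\mp i\Phi}$. By van der Corput's lemma, the integrals of $Q$ over subsegments of $[0,2\pi]$ are uniformly $O(s^{-1/2})$. Expand $U$ in iterated integrals. The first two are $O(s^{-1/2})$, and the second is diagonal. In the $k$-th one, $k\geq3$, integrate first over the smallest and the largest variables; this gives the bound $C^ks^{-1}/(k-2)!$. Hence $U=\Id+O(s^{-1/2})$ on $[0,2\pi]$, which yields the first two formulas. The third follows by applying stationary phase to $\int Q$.
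\end{proof}

\begin{corollary}\label{cexist}
Let $f$ be symmetric, $c$ a good level, $a>0$. There exist $T,\epsilon>0$ such that if $r\in\zz$, $s_0>1/\epsilon$ and $|c+r/s_0|<\epsilon$, then $L_r$ contains a constriction with $s\in[s_0,s_0+T]$ and $|\ell-r|<1$.
\end{corollary}

\begin{proof}
We may assume $f$ even. The matrix $\bE\bJ$ anticommutes with the matrix of (\ref{lin}), so it conjugates $M$ to $M^{-1}$. Thus $M_{12}=-M_{21}$ is purely imaginary, and $M=\pm\Id$ exactly when $\im M_{11}=\im M_{12}=0$.

Consider the rectangle $|\ell-r|\leq s_0^{-1/4}$, $0\leq s-s_0\leq T$. The function $\im M_{11}$ has opposite signs on the sides $\ell=r\pm s_0^{-1/4}$. The roots of $f=c$ form pairs $\tau_j$, $2\pi-\tau_j$ with opposite values of $F$. For fixed $T$ and small $\epsilon$, formula (\ref{m12}) shows that $\sqrt s\,\im M_{12}$ is uniformly close on the rectangle to
$$a\sqrt{2\pi}\sum_{\tau_j\in(0,\pi),\ f(\tau_j)=c}|f'(\tau_j)|^{-1/2}\cos\big(\vartheta_j+(s-s_0)F(\tau_j)\big)$$
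with some phases $\vartheta_j$. The numbers $|F(\tau_j)|$ here are distinct and non-zero. So the mean of this sum over $[s_0,s_0+T]$ is $O(1/T)$, and its mean square is a positive constant up to $O(1/T)$, uniformly in the phases. For large $T$ it therefore takes values of both signs bounded away from zero. The Poincar\'e--Miranda theorem gives a constriction in the rectangle. Its rotation number is an integer close to $r$, so it equals $r$.
\end{proof}

\subsection{Factorization of the monodromy}

Fix a regular value $c\in(\min f,\max f)$. Shift time so that $f(0)\neq c$. Let $0<\tau_1<\dots<\tau_n<2\pi$ be the zeros of $g=f-c$. Their number is even, and the signs $\eta_j=\sign f'(\tau_j)$ alternate. Set
\begin{equation}\beta=\ell+cs,\quad \la=\frac{a^2}s,\quad h=\frac1s,\quad b=\beta h,\quad \var=ah;\qquad \var^2=\la h.\label{param}\end{equation}
System (\ref{lin}) becomes
\begin{equation}hY'=\tfrac i2\big((g+b)\bE+\var\bJ\big)Y.\label{linh}\end{equation}
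In this subsection {\it series} are formal power series in $(b,\var,h)$, and {\it degree} is the total degree in these variables.

The Riccati equation
\begin{equation}hu'=-\tfrac i2\big(\var+2(g+b)u+\var u^2\big)\label{ric}\end{equation}
for $u=Y_2/Y_1$ has a unique series solution without constant term. It is odd in $\var$, and its coefficients are polynomials in $1/g$ and the derivatives of $g$. The series $\tilde u=u|_{h\to-h}$ solves the equation for $Y_1/Y_2$. Put $P=-(u+\tilde u)/\var$. This is a series in $b,\var^2,h^2$, and solving (\ref{ric}) for $h=0$ gives
\begin{equation}P|_{h=0}=\sum_{q\geq0}C_q\var^{2q}(g+b)^{-2q-1},\qquad C_0=1,\ \ C_q>0.\label{ph0}\end{equation}
System (\ref{linh}) has the formal fundamental matrix
\begin{equation}W=T\exp\Big(\frac{i\Psi}{2h}\bE\Big),\qquad T=\frac1{\sqrt{1-u\tilde u}}\begin{pmatrix}1&\tilde u\\u&1\end{pmatrix},\qquad \Psi'=g+b-\frac{\var^2}2P.\label{wkb}\end{equation}
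We take $\Psi(0)=0$. We continue $\Psi$ across $\tau_j$ so that near $\tau_j$ each coefficient is a meromorphic function plus a multiple of $\log|\tau-\tau_j|$. Define
\begin{equation}k_j=\eta_j\Res_{\tau_j}P,\qquad \kappa_j=\frac{\la k_j}4,\qquad \mch=\mathrm{f.p.}\int_0^{2\pi}P\,d\tau,\qquad v=e^{i\pi\ell-i\la\mch/4}.\label{invar}\end{equation}
Here f.p.\ is the half-sum of the integrals along the lines just above and just below the real axis. Thus $v=\exp(i\Psi(2\pi)/2h)$. The constant term of $k_j$ is $|f'(\tau_j)|^{-1}$.

\begin{lemma}\label{lfact}
Let $\re s\to+\infty$, while $\im s$ and the complex numbers $\beta$, $a$ stay bounded. Then
\begin{equation}M\sim T(0)\,\diag(v,v^{-1})\,S_n\cdots S_1\,T(0)^{-1},\label{fact}\end{equation}
that is, for every $N$ truncating the series at a high enough degree gives an error $O(|s|^{-N})$. Here
\begin{equation}S_j=\begin{pmatrix}e^{\pi\kappa_j}&i\sqrt{\frac{\pi\la k_j}2}\,\dfrac{e^{\pi\kappa_j/2+i\chi_j}}{\Gamma(1-i\eta_j\kappa_j)}\\[3mm]
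-i\sqrt{\frac{\pi\la k_j}2}\,\dfrac{e^{\pi\kappa_j/2-i\chi_j}}{\Gamma(1+i\eta_j\kappa_j)}&e^{\pi\kappa_j}\end{pmatrix},\qquad\det S_j=1,\label{sj}\end{equation}
$$\chi_j=-\ell\tau_j-sF(\tau_j)-\eta_j\frac\pi4-\eta_j\kappa_j\log s+\frac{X_j}h,$$
$\sqrt\la=a/\sqrt s$, and $X_j$ is a series even in $\var$ without terms of degree $0$ and $1$.
\end{lemma}

\begin{proof}
Fix $j$ and write $\eta=\eta_j$.

{\it Step 1: normal form.} Take an increasing analytic coordinate $x$ near $\tau_j$ with $g\,d\tau=\eta x\,dx$. Write (\ref{linh}) as $h\,dY=\frac i2\mathcal AY$. The degree zero part of $\mathcal A$ is $\eta x\bE\,dx$. Let $k\geq1$. A gauge change $\exp Q(x)$, with $Q$ off-diagonal of degree $k$, alters the degree $k$ part of $\mathcal A$ by $\eta x[\bE,Q]\,dx$. A change $x\mapsto x+q(x)$, with $q$ of degree $k$, alters it by $\eta(xq)'\bE\,dx$. The parts of lower degree are not affected. So we can reduce each part of positive degree to a constant off-diagonal matrix times $dx$. We can do this keeping $x$ and the diagonal entries even in $\var$, and the off-diagonal entries odd.

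After a constant diagonal gauge change we obtain a formal substitution $Y=G(\tau)Z$, $x=x(\tau)$. Its coefficients are holomorphic near $\tau_j$, $G=\Id+\dots$, $\det G=1$. It transforms (\ref{linh}) to
\begin{equation}h\frac{dZ}{dx}=\tfrac i2\big(\eta x\bE+\var C\bJ\big)Z,\label{model}\end{equation}
where $C$ is a constant series, even in $\var$, with constant term $|f'(\tau_j)|^{-1/2}$.

{\it Step 2: the model.} Put $\zeta=x/\sqrt h$, $\alpha=C\sqrt\la$, $\kappa=\alpha^2/4$. Equation (\ref{model}) is the Landau--Zener system $Z_\zeta=\frac i2(\eta\zeta\bE+\alpha\bJ)Z$ \cite{zener}. It has solutions
$$Z_\pm=(\Id+O(\zeta^{-1}))\exp\big(i\eta(\tfrac14\zeta^2-\kappa\log(\pm\zeta))\bE\big),\qquad\zeta\to\pm\infty,$$
and $Z_-=Z_+S$ for a constant matrix $S$. For $\eta=1$ the first row of $Z_-$ consists of the Weber functions
$$e^{\pi\kappa/4}D_{-i\kappa}(-e^{-i\pi/4}\zeta),\qquad \tfrac\alpha2e^{\pi(\kappa+i)/4}D_{i\kappa-1}(-e^{i\pi/4}\zeta).$$
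Their classical asymptotics \cite[16.5--16.52]{ww} give
$$S_{11}=e^{\pi\kappa},\qquad S_{12}=i\alpha\sqrt{\pi/2}\,\frac{e^{\pi\kappa/2-i\pi/4}}{\Gamma(1-i\kappa)}.$$
For real $\alpha$ one has $S\in SU(1,1)$, and the case $\eta=-1$ is obtained by complex conjugation followed by conjugation by $\bE$. So $S$ is the matrix (\ref{sj}) with $k_j$ replaced by $C^2$ and $\chi_j$ by $-\eta\pi/4$.

The normalized formal solution at $\zeta=\infty$ is unique. Hence the full asymptotic series of $Z_\pm$ is the solution $T^0\exp(i\Psi^0\bE/2h)$ of type (\ref{wkb}) of (\ref{model}), with
$$\Psi^0=\tfrac12\eta x^2-2\eta h\kappa\log|x|-\eta h\kappa\log s+(\text{negative powers of }x).$$

{\it Step 3: matching.} The matrix $G(\tau)T^0(x(\tau))=\Id+\dots$ diagonalizes (\ref{linh}). By uniqueness of $u$ and $\tilde u$ it equals $Te^{d\bE}$, where $d$ is a series without constant term, with coefficients meromorphic near $\tau_j$. Therefore
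$$GZ_\pm\sim We^{i\chi\bE/2},\qquad h\chi=\Psi^0(x(\tau))-\Psi(\tau)-2ihd.$$
Both $GZ_\pm$ and $W$ are formal solutions, so $\chi$ is locally constant.

The coefficients of $h\chi$ are meromorphic functions plus multiples of $\log|\tau-\tau_j|$. The logarithms must cancel, which gives $\kappa=\kappa_j$ and $C^2=k_j$. Then $\chi$ has the same value on both sides of $\tau_j$. Up to degree one, $h\chi$ equals $\frac12\eta x(\tau)^2-F(\tau)+c\tau-b\tau$. Evaluating this at $\tau_j$ shows that $\chi=\chi_j+\eta\pi/4$ with $\chi_j$ as stated. So a solution asymptotic to $WV$ on the left of $\tau_j$, with $V$ constant, is asymptotic on the right to
$$We^{i\chi\bE/2}Se^{-i\chi\bE/2}V=WS_jV.$$

{\it Step 4: estimates.} In our parameter region $b,\var,h=O(|s|^{-1})$. The substitution from Proposition \ref{pfirst} shows that the transition matrices of (\ref{lin}) over subsegments of $[0,2\pi]$ are bounded. So perturbing the matrix of the system by $O(|s|^{-N})$ changes them by $O(|s|^{-N})$. High truncations of $W$ away from the zeros, and of $GZ_\pm$ near the zeros, solve systems perturbed in this way. We match them at points at a fixed small distance from $\tau_j$. There $|\zeta|\asymp|s|^{1/2}$ and $\arg(\pm\zeta)\to0$, so the Weber expansions hold uniformly. Since $T$ is periodic, we obtain (\ref{fact}).
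\end{proof}

\subsection{The exponents determine the germs of the drive}

We call two zeros $\tau_j$, $\tau_k$ {\it congruent} if
$$g(\tau_j+\eta_j\tau)\equiv g(\tau_k+\eta_k\tau).$$
They may belong to one drive or to two drives considered at the same level $c$. Distinct zeros of one drive can be congruent only if $\eta_j=-\eta_k$, since the least period is $2\pi$. The drive is then even about their midpoint.

Time reversal interchanges $u$ and $\tilde u$ and changes the sign of residues. Hence $k_j$ depends only on the increasing germ $g(\tau_j+\eta_j\tau)$, and congruent zeros have equal $k_j$. Substituting $b=\beta h$, $\var^2=\la h$, we write
$$k_j=\sum_{N\geq0}h^Nk_j^{(N)}(\beta,\la),$$
where $k_j^{(N)}$ are polynomials.

\begin{lemma}\label{lgerm}
If $\tau_j$, $\tau_k$ are not congruent, then the differences $k_j^{(N)}-k_k^{(N)}$ are not all zero. The first non-zero one has the form $Q_0(\la)+\beta Q_1(\la)$, where one of the polynomials $Q_0$, $Q_1$ is even and the other is odd.
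\end{lemma}

\begin{proof}
For an increasing germ $g$ at $0$ write $d\tau=\sum_{d\geq0}e_dg^d\,dg$. The coefficient of $b^p\var^{2q}h^{2m}$ in $\Res P$ is a polynomial in $e_0^{\pm1},e_1,e_2,\dots$. Replacing $g(\tau)$ by $g(\mu\tau)/\mu$ multiplies $e_d$ by $\mu^d$. By (\ref{ric}), it has the same effect on $\Res P$ as replacing $(b,\var,h)$ by $(\mu b,\mu\var,\mu^2h)$. So this coefficient is weighted homogeneous of weight $p+2q+4m$, where $e_d$ has weight $d$. It is the coefficient of $\beta^p\la^q$ in $k^{(N)}$, $N=p+q+2m$, and its weight equals $2N-p$. For $m=0$ it is a non-zero multiple of $e_{p+2q}$, by (\ref{ph0}).

Let $d$ be the first index for which the numbers $e_d$ of the two germs differ. Put $N=\lceil d/2\rceil$. The coefficients of weight less than $d$ agree. So the polynomials of order less than $N$ agree, and in order $N$ only terms with $p\leq1$ can differ. The terms with $p=2N-d$, $q=d-N$, $m=0$ do differ. The parity statement follows from $q\equiv N-p\pmod 2$.
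\end{proof}

\subsection{From sequences of curves to a formal curve}

Consider the Noetherian ring
$$\mcr=\cc[\beta^{\pm1},L,y_0^{\pm1},\dots,y_n^{\pm1}][[\delta,\la]].$$
Its variables stand for the following functions of $(s,\ell,\la)$, with $\beta$ as in (\ref{param}):
$$\delta=s^{-1/2},\qquad L=\log s,\qquad y_0=e^{i\pi\ell},\qquad y_j=e^{-i(\ell\tau_j+sF(\tau_j))}.$$
When we deal with two drives, we include the variables $y_j$ of both.

A holomorphic function of $(s,\ell,\la)$ {\it has the expansion} $R\in\mcr$ if high truncations of $R$ in $(\delta,\la)$ approximate it up to any power of $s^{-1}$. This is required as $\re s\to+\infty$ with $\im s$, $\beta^{\pm1}$, $\la s$ bounded. The derivatives $\partial_s,\partial_\ell,\partial_\la$ act on $\mcr$. By the Cauchy estimates, expansions can be differentiated.

The diagonal entries of $M$ are even in $a$, and the off-diagonal ones are odd. So $M_{11}$, $M_{22}$, $M_{12}/\sqrt\la$, $M_{21}/\sqrt\la$ are holomorphic in $(s,\ell,\la)$. They have expansions by Lemma \ref{lfact}; near $\la=0$ use the maximum principle. At $\delta=\la=0$ these expansions give
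\begin{equation}M_{11}=M_{22}^{-1}=y_0,\qquad \frac{M_{12}}{\sqrt\la}=i\sqrt{\frac\pi2}\,y_0\sum_j|f'(\tau_j)|^{-1/2}e^{-i\eta_j\pi/4}y_j.\label{lead}\end{equation}

Shifting $(s,\ell)$ by $(\sigma,\xi)$ from a point marked by asterisks gives the substitution
\begin{equation}\begin{gathered}\delta=\delta_*(1+\sigma\delta_*^2)^{-1/2},\qquad L=L_*+\log(1+\sigma\delta_*^2),\qquad\beta=\beta_*+\xi+c\sigma,\\
y_0=y_{0*}e^{i\pi\xi},\qquad y_j=y_{j*}e^{-i(\xi\tau_j+\sigma F(\tau_j))}.\end{gathered}\label{subst}\end{equation}

\begin{definition}
A {\it formal curve} consists of the following data:

- series $\delta_*,L_*,\beta_*,y_{j*}\in\cc[[t]]$, where $\delta_*\neq0$, $\delta_*(0)=0$, and $\beta_*$, $y_{j*}$ are units;

- a field $K=\cc((\la^{1/e}))$, with $e$ even, and series $\sigma,\xi\in K[[t]]$ whose constant terms $\sigma_0,\xi_0\in K$ have positive order in $\la$.

The {\it value} of $R\in\mcr$ on the curve is the element of $K[[t]]$ obtained by substituting (\ref{subst}) and expanding by Taylor's formula at $(\sigma_0,\xi_0)$.
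\end{definition}

A sequence of points $(s,\ell,\la)$ is {\it admissible} if $s$ is real and tends to $+\infty$, while $\beta$, $\beta^{-1}$ and $a^2=\la s$ are bounded.

\begin{lemma}\label{lcurve}
Let $R_1,\dots,R_q$ be holomorphic functions having expansions. Assume that

(a) some admissible sequence consists of their non-isolated common zeros;

(b) for $\delta_*=\la=0$ and any complex $L_*$ and non-zero $\beta_*$, $y_{j*}$, substitution (\ref{subst}) turns the expansions into functions of $(\sigma,\xi)$ that have at most an isolated common zero at the origin.

\noindent Then all the expansions vanish on some formal curve.

The same holds with $s$ frozen: in (a) the zeros are non-isolated in the planes $s=const$, and we put $\sigma=0$ in (b) and in the conclusion.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $\mathfrak a\subset\mcr$ consist of the elements whose high truncations are, along our sequence, smaller than any given power of $s^{-1}$. This is a proper ideal, and $\delta$ is not a zero divisor modulo $\mathfrak a$. Take a maximal ideal containing $\mathfrak a$. It contains $\delta$ and $\la$, so its residue field is $\cc$.

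In the completion of $\mcr/\mathfrak a$ at this ideal, $\delta$ is still not a zero divisor. So the completion has a one-dimensional integral quotient in which $\delta\neq0$. Its normalization is $\cc[[t]]$. We get a homomorphism $\mcr\to\cc[[t]]$ that kills $\mathfrak a$. Mark the images of the variables by asterisks. Then $\delta_*\neq0$ and $\delta_*(0)=\la_*(0)=0$.

{\it Step 2.} An ideal $I$ in a Noetherian local ring with maximal ideal $\mathfrak n$ has infinite colength, if and only if $I+\mathfrak n^N$ has colength at least $N$ for every $N$. This follows from Nakayama's lemma. For $I=(R_1,\dots,R_q)$ in a power series ring, each of these inequalities says that certain minors built from the Taylor coefficients of the $R_i$ vanish. By (a), the expansions of all these minors lie in $\mathfrak a$.

Substitution (\ref{subst}) maps $\mcr$ to $\mathcal B=\cc[[t,\sigma,\xi,\la]]$ and turns $\partial_s,\partial_\ell,\partial_\la$ into $\partial_\sigma,\partial_\xi,\partial_\la$. Let $I\subset\mathcal B$ be generated by the images of the expansions of the $R_i$. Reduction modulo the prime $\mathfrak p=(\sigma,\xi,\la-\la_*)$ recovers the homomorphism of Step 1. Hence $I$ has infinite colength in $\mathcal B_{\mathfrak p}$. So there is a prime $\mathfrak p'$ with $I\subset\mathfrak p'\subsetneq\mathfrak p$, and $\dim\mathcal B/\mathfrak p'\geq2$.

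{\it Step 3.} By (b), the ideal $I+(t,\la)$ has finite colength. So $\mathcal B/\mathfrak p'$ is finite over $\cc[[t,\la]]$, and the latter ring embeds in it, for reasons of dimension. In particular, $\mathfrak p'$ contains Weierstrass polynomials in $\sigma$ and in $\xi$ over $\cc[[t,\la]]$.

By Puiseux's theorem, the inclusion $\cc[[t,\la]]\subset\cc((\la))[[t]]$ extends to an embedding of $\mathcal B/\mathfrak p'$ in some ring $K[[t^{1/e}]]$. The images of $\sigma$ and $\xi$ are roots of the Weierstrass polynomials. So their constant terms have positive order in $\la$. Taylor substitution of these images is a homomorphism on $\mathcal B$ that kills both polynomials. By Weierstrass division it coincides with the map induced by our embedding, and so it kills $I$. It remains to rename $t^{1/e}$ as $t$.

With $s$ frozen, omit the variable $\sigma$ throughout.
\end{proof}

Fix a formal curve. We use the same letters for the values of $v$, $\kappa_j$, $S_j$ on it. One has
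$$\kappa_j=\gamma_j\la+O(t),\qquad \gamma_j=\frac1{4|f'(\tau_j)|}.$$
Let $\ff$ be the algebraic closure of $K((t))$. Write
\begin{equation}S_j=p_j\begin{pmatrix}1&\mu_jz_j\\ \mu_j/z_j&1\end{pmatrix},\qquad p_j=e^{\pi\kappa_j},\qquad\mu_j^2=1-p_j^{-2},\qquad \mu_j,z_j\in\ff^*.\label{sz}\end{equation}
We choose equal square roots $\mu_j$ for congruent zeros. Note that
\begin{equation}\mu_j^2=2\pi\gamma_j\la+O(\la^2)+O(t).\label{mu}\end{equation}

\begin{corollary}\label{cdist}
On a formal curve, non-congruent zeros have distinct $\kappa_j$, distinct $p_j^2$ and distinct $\mu_j^2$.
\end{corollary}

\begin{proof}
The value of $h=\delta^2$ is a non-zero multiple of $t$. The constant term of $\beta$ is $\beta_*(0)+O(\la^{1/e})$, and $\beta_*(0)\neq0$. In Lemma \ref{lgerm}, the orders in $\la$ of $Q_0$ and $\beta Q_1$ are thus of different parity, unless one of these terms is zero. So they cannot cancel, and $\kappa_j\neq\kappa_k$. As $\kappa_j-\kappa_k=(\gamma_j-\gamma_k)\la+O(t)$, we also have $e^{2\pi(\kappa_j-\kappa_k)}\neq1$.
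\end{proof}

\subsection{H\"older's theorem and variation of the Landau--Zener phases}

Set $\Theta(x)=\log\Gamma(1-ix)$. The next lemma extends H\"older's theorem \cite{holder}. Results of this type for integer dilations and for shifts are in \cite{hard,dvp}. We need arbitrary real dilations, so we give a proof.

\begin{lemma}\label{lholder}
The germs $\Theta^{(k)}(\gamma\la)$, where $k\geq0$ and $\gamma$ runs over a finite set of positive numbers, are algebraically independent over $\cc$.
\end{lemma}

\begin{proof}
Passing to derivatives does not change the differential transcendence degree. So, with $z=-i\la$, it suffices to prove differential independence of the functions
$$\varphi_\gamma(z)=\frac{d^2}{dz^2}\log\Gamma(1+\gamma z)=\sum_{k\geq1}(z+k/\gamma)^{-2}.$$
They are bounded on $\re z\geq0$, as is each of their derivatives. The same holds on $\re z\leq-1$ for $\tilde\varphi_\gamma=-\sum_{k\leq0}(z+k/\gamma)^{-2}$. For $\im z>0$ one has
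$$\psi_\gamma:=\tilde\varphi_\gamma-\varphi_\gamma=-\frac{\pi^2\gamma^2}{\sin^2\pi\gamma z}=4\pi^2\gamma^2\sum_{k\geq1}ke^{2\pi ik\gamma z}.$$
We use a classical fact: a function holomorphic and bounded on a closed half-plane is zero if it decays exponentially along a boundary ray.

Suppose that a non-zero polynomial $\Pi$ vanishes on the jet of $\varphi=(\varphi_\gamma)$. We write this as $\Pi[\varphi]=0$, and we take $\Pi$ of least total degree. Then $\Pi[\tilde\varphi]=\Pi[\tilde\varphi]-\Pi[\varphi]$ decays exponentially along $-1+i[1,\infty)$. Hence $\Pi[\varphi+\psi]=\Pi[\tilde\varphi]=0$.

Let $\vec\psi(z)$ be the jet of $\psi$, and expand
$$\Pi(X+\vec\psi(z))=\Pi(X)+\sum_{\nu>0}e^{2\pi i\nu z}\Pi_\nu(X),\qquad\deg\Pi_\nu<\deg\Pi.$$
Here $\nu$ runs over a discrete set. If $\nu$ were the least index with $\Pi_\nu[\varphi]\neq0$, then $\Pi_\nu[\varphi]$ would decay exponentially along the positive imaginary axis. This is impossible, since it is bounded on $\re z\geq0$. So all $\Pi_\nu[\varphi]$ vanish, and by minimality all $\Pi_\nu$ are zero.

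Thus $\Pi$ is invariant under translation by each vector $\vec\psi(z)$, and hence by their linear span. This span is the whole jet space. Otherwise $\sum_\gamma\Delta_\gamma\psi_\gamma=0$ for some differential operators $\Delta_\gamma$ with constant coefficients, not all zero. For the largest $\gamma$ with $\Delta_\gamma\neq0$, the corresponding term has a pole at $z=1/\gamma$, where the other terms are holomorphic. So $\Pi$ is a non-zero constant, a contradiction.
\end{proof}

\begin{proposition}[variation of phases]\label{pvar}
Fix a formal curve for one or two drives. Let $\mathcal W$ be the space of vectors $w=(w_j)$, $w_j\in\ff$, with $w_j=w_k$ whenever $\tau_j$ and $\tau_k$ are congruent. There is an $\ff$-linear map $w\mapsto D_w$ from $\mathcal W$ to derivations of $\ff$ vanishing on $\cc[[t]]$, with the following property. If $D_w\sigma=D_w\xi=0$, then $D_w$ kills $v$ (for each drive), all $p_j$ and all $\mu_j$, and
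\begin{equation}D_wz_j=\eta_jw_jz_j.\label{dz}\end{equation}
\end{proposition}

\begin{proof}
Substitution (\ref{subst}) sends $\beta$, $L$, $h$, and every series in $b,\var^2,h$, into the ring $\mathcal E=\cc[\sigma,\xi,\la][[t]]$. By (\ref{invar}) and (\ref{sj}), each of the quantities
\begin{equation}v,\qquad p_j,\qquad \la^{-1/2}\,p_j\mu_jz_j^{\eta_j}\,e^{\Theta(\kappa_j)}\label{elem}\end{equation}
is therefore the exponential of an element $\Lambda\in\mathcal E$. Let $\Lambda_0\in\cc[[\la^{1/e}]]$ be the constant term in $t$ of the value of $\Lambda$ on the curve. There are finitely many such $\Lambda_0$.

Following Ax \cite{ax}, consider the $K$-space of K\"ahler differentials of the field $K$ over $\cc$. Let $\partial=d/d\la$, and let $\mathcal L$ be the Lie derivative, $\mathcal L(x\,dy)=\partial x\,dy+x\,d\partial y$. It kills $d\la$ and the forms $e^{-\Lambda_0}d(e^{\Lambda_0})-d\Lambda_0$. So the span $V$ of these forms is finite-dimensional and $\mathcal L$-invariant.

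Let $U$ be the span of the forms $d\Theta^{(k)}(\gamma\la)$, where $\gamma\in\{\gamma_j\}$ and $k\geq0$. These forms are linearly independent by Lemma \ref{lholder}, and $\mathcal L$ raises $k$ by one. So the $\mathcal L$-iterates of a non-zero element of $U$ are linearly independent. Hence $U\cap V=0$.

Linear functionals on differentials are derivations. Thus for each $(\gamma,k)$ there is a derivation $D_{\gamma,k}$ of $K$ over $\cc$ such that:

- it kills $\la$, and sends each $e^{\Lambda_0}$ to $e^{\Lambda_0}D_{\gamma,k}\Lambda_0$;

- it sends $\Theta^{(k)}(\gamma\la)$ to $1$ and kills all the other $\Theta^{(k')}(\gamma'\la)$.

\noindent Extend it to $K((t))$ coefficientwise, and then to $\ff$. Let $D=\sum c_{\gamma,k}D_{\gamma,k}$ be a finite combination with $c_{\gamma,k}\in\ff$. Expanding in powers of $t$ gives
$$D\Lambda=\Lambda_\sigma D\sigma+\Lambda_\xi D\xi\quad\text{for all }\Lambda\in\mathcal E,$$
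and $De^\Lambda=e^\Lambda D\Lambda$ for the exponentials (\ref{elem}). Taylor's formula at $\gamma_j\la$ gives
$$D\Theta(\kappa_j)=\Theta'(\kappa_j)D\kappa_j+\sum_kc_{\gamma_j,k}\frac{(\kappa_j-\gamma_j\la)^k}{k!}.$$
By Corollary \ref{cdist} and Lagrange interpolation, we can choose the $c_{\gamma,k}$ linearly in $w$ so that the last sum equals $-w_j$ for every $j$. This defines $D_w$.

If $D_w\sigma=D_w\xi=0$, then $D_w$ kills $\kappa_j$ and the quantities (\ref{elem}), hence also $\mu_j$, and $D_w\Theta(\kappa_j)=-w_j$. Formula (\ref{dz}) follows.
\end{proof}

Below, elements killed by the chosen derivation $D_w$ are called {\it constants}. They form an algebraically closed subfield of $\ff$. So a non-constant element is transcendental over the constants.

\subsection{Constriction curves force symmetry}

Let $\mcz$ be the set of complex $(s,\ell,\la)$ at which
\begin{equation}M_{11}^2-1=M_{12}/\sqrt\la=M_{21}/\sqrt\la=0.\label{zeq}\end{equation}
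It contains all the constrictions.

\begin{proposition}\label{psym}
Let $c$ be a good level. If some admissible sequence consists of non-isolated points of $\mcz$, then $f$ is symmetric.
\end{proposition}

\begin{proof}
We check condition (b) of Lemma \ref{lcurve} for the functions (\ref{zeq}), using (\ref{lead}). Near the origin the first equation forces $\xi=0$. The second function is then a sum of the exponentials $e^{-i\sigma F(\tau_j)}$ with non-zero coefficients. Their frequencies are distinct, so its zeros are isolated. Hence there is a formal curve on which
\begin{equation}\diag(v,v^{-1})\,S_n\cdots S_1=\pm\Id.\label{closed}\end{equation}
Suppose that $f$ is not symmetric. Then no two zeros are congruent.

For $n=2$, write (\ref{closed}) as $S_2=\pm\diag(v^{-1},v)S_1^{-1}$ and compare the diagonal entries. We get
\begin{equation}p_1^2=p_2^2,\qquad v^2=1.\label{two}\end{equation}
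This contradicts Corollary \ref{cdist}.

Let $n\geq4$. The matrices $S_3S_2S_1$ and $S_4S_3S_2$ cannot both be diagonal. Otherwise $S_1$ and $S_4$ would each differ from $(S_3S_2)^{-1}$ by a diagonal factor of determinant one, whence $p_1^2=p_4^2$. Say $N=S_3S_2S_1$ is not diagonal; the other case differs only in notation.

The vectors $w$ supported on $\{1,2,3\}$ form a three-dimensional space. So one of them, $w\neq0$, satisfies $D_w\sigma=D_w\xi=0$. Then $v$ and the $S_j$ with $j>3$ are constant. By (\ref{closed}), so is $N$. Put
$$X=z_2/z_1,\qquad Y=z_3/z_2,\qquad m_1=\mu_2/\mu_1,\qquad m_3=\mu_2/\mu_3.$$
The numbers $1$, $m_1^2$, $m_3^2$ are distinct. We have
$$N_{11}=p_1p_2p_3(1+\mu_1\mu_2X+\mu_2\mu_3Y+\mu_1\mu_3XY),$$
and $N_{22}$ is the same expression in $X^{-1}$, $Y^{-1}$. Hence there are constants $c_1$, $c_2$ with
\begin{equation}(X+m_1)(Y+m_3)=c_1,\qquad(X^{-1}+m_1)(Y^{-1}+m_3)=c_2.\label{bil}\end{equation}

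Suppose that $X$ is not constant. Then $Y=c_1/(X+m_1)-m_3$, and the second equation is an identity of rational functions of $X$. If $c_1=0$, it reads $(X^{-1}+m_1)(m_3-m_3^{-1})=c_2$, which is impossible. If $c_1\neq0$, we evaluate it at $X=\infty$ and at $X=-m_1$ and get
$$m_1(m_3-m_3^{-1})=c_2=(m_1-m_1^{-1})m_3.$$
So $m_1^2=m_3^2$, which is again impossible. Thus $X$ is constant, and by symmetry so is $Y$.

Now $N_{12}/z_1$ and $N_{21}z_1$ are constants, not both zero. So $z_1$ is constant, and so are $z_2$ and $z_3$. By (\ref{dz}), $w=0$. This contradiction proves the proposition.
\end{proof}

\subsection{Alignment forces the sinusoid}

For a regular value $c$ set
$$H(c)=\mathrm{p.v.}\int_0^{2\pi}\frac{d\tau}{f(\tau)-c}.$$
This equals the f.p.\ integral, so $H$ is analytic on each interval of regular values.

\begin{proposition}\label{pal}
Let $f$ be even and $c$ a good level. Let some admissible sequence consist of non-isolated points of $\mcz\cap\{\ell\in\zz\}$. Then $n=2$ and $H(c)=0$. If moreover $c=0$ and $\ell=r$ along the sequence, then $H$ vanishes identically near $0$.
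\end{proposition}

\begin{proof}
Add to (\ref{zeq}) the equation $y_0^2=1$, and in the last case also the equation $\beta=r$. Lemma \ref{lcurve} gives a formal curve on which these equations and (\ref{closed}) hold. From $y_0^2=1$ we get $\xi\in\cc[[t]]$. So $D_w\xi=0$ for all $w$.

Put $n=2m$. The congruence classes of zeros are the pairs $\{\tau_j,2\pi-\tau_j\}$. Indeed, a congruence between distinct $\tau_j,\tau_k\in(0,\pi)$ would give $f$ the period $|\tau_j-\tau_k|$ or $\tau_j+\tau_k$.

Suppose that $m\geq2$. The vectors of $\mathcal W$ supported on $\{m-1,m,m+1,m+2\}$ form a plane. So one of them, $w\neq0$, satisfies $D_w\sigma=0$. By (\ref{closed}), the product $S_{m+2}S_{m+1}S_mS_{m-1}$ is constant. The signs $\eta_j$ in each pair are opposite. So $z_mz_{m+1}$ and $c_0=z_{m-1}z_{m+2}$ are constant, by (\ref{dz}).

Put $z=z_{m+2}$, $\mu=\mu_m$, $\hat\mu=\mu_{m+2}$. For some constant matrix $N$ we have
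$$p_m^{-2}S_{m+1}S_m=\begin{pmatrix}1&-\hat\mu z\\-\hat\mu/z&1\end{pmatrix}N\begin{pmatrix}1&-\hat\mu c_0/z\\-\hat\mu z/c_0&1\end{pmatrix}.$$
Comparing the diagonal entries gives
\begin{equation}\begin{aligned}\mu^2z_{m+1}/z_m&=N_{11}-1-\hat\mu(N_{12}/c_0+N_{21})z+\hat\mu^2N_{22}z^2/c_0,\\
\mu^2z_m/z_{m+1}&=N_{22}-1-\hat\mu(N_{12}+c_0N_{21})z^{-1}+\hat\mu^2c_0N_{11}z^{-2}.\end{aligned}\label{four}\end{equation}
The product of the right-hand sides is $\mu^4$. If $z$ is not constant, they must therefore be monomials in $z$, of degrees $d$ and $-d$. If $d=0$, then $N_{11}=N_{22}=0$ and $\mu^4=1$. If $d>0$, then $N_{11}=N_{22}=1$, so $d=2$ and $\mu^4=\hat\mu^4$. Both cases are excluded by (\ref{mu}) and Corollary \ref{cdist}.

So $z$ is constant. By (\ref{four}), $z_{m+1}/z_m$ is constant too. Thus all four $z_j$ are constant, and $w=0$, a contradiction. We have proved that $n=2$.

Now (\ref{two}) and $y_0^2=1$ give $e^{-i\la\mch/2}=1$. So $\mch=0$ on the curve. Its constant term is $H(c)$, so $H(c)=0$.

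Let $c=0$ and $\beta=r$; here $r\neq0$ by admissibility. Write $\mch=\sum h^N\mch^{(N)}(r,\la)$. Since $h$ is a non-zero multiple of $t$, each polynomial $\mch^{(N)}(r,\la)$ in $\la$ is zero. By (\ref{ph0}), its coefficient of $\la^N$ is a non-zero multiple of $\mathrm{f.p.}\int f^{-2N-1}d\tau$. For $N\geq1$ its coefficient of $\la^{N-1}$ is a non-zero multiple of $r\cdot\mathrm{f.p.}\int f^{-2N}d\tau$. So $\mathrm{f.p.}\int f^{-k}d\tau=0$ for all $k\geq1$. These numbers are the Taylor coefficients of $H$ at $0$.
\end{proof}

The next lemma uses a standard argument from the theory of reflectionless measures.

\begin{lemma}\label{lharm}
Let $f$ be an even drive. Let $I$ be an open interval of regular values, each having two preimages, and let $H=0$ on $I$. Then $f$ is harmonic.
\end{lemma}

\begin{proof}
The function $C(y)=\int_0^\pi(f(\tau)-y)^{-1}d\tau$ maps the upper half-plane to itself. Let $(\tau_-,\tau_+)\subset(0,\pi)$ be the maximal interval without critical points of $f$ that contains the preimage of $I$ in $(0,\pi)$. Let $(y_-,y_+)$ be its image, and $\tau(y)$ the inverse function. By the Plemelj formula,
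$$C(y+i0)=i\pi|\tau'(y)|$$
on $I$. By analytic continuation this holds on all of $(y_-,y_+)$. Stieltjes inversion shows that the preimage of $(y_-,y_+)$ in $[0,\pi]$ has measure $\tau_+-\tau_-$. Being open, it coincides with $(\tau_-,\tau_+)$.

Let $f-y_+$ vanish to order $k\geq2$ at the corresponding end of $(\tau_-,\tau_+)$. As $y\to y_+$ in the upper half-plane, $C(y)$ is equivalent to a positive multiple of $i(y_+-y)^{1/k-1}$. Since $\im C>0$, we get $k=2$. The same holds for $y_-$. So both ends are extrema of $f$. Neither lies inside $(0,\pi)$, since otherwise there would be further preimages of $(y_-,y_+)$. Thus $(\tau_-,\tau_+)=(0,\pi)$.

The function $(y-y_-)(y-y_+)C(y)^2$ is holomorphic outside $[y_-,y_+]$. It has real boundary values on $(y_-,y_+)$, so it extends across this interval. It is bounded near $y_\pm$ and tends to $\pi^2$ at infinity. Hence it is constant. This means that $(f')^2=(y_+-f)(f-y_-)$. As $f$ has zero mean, $f''=-f$.
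\end{proof}

\subsection{Proofs of the theorems}

A subset of $\rr^3$ has at most countably many isolated points. So for all $\omega$ outside a countable set, every constriction is a non-isolated point of $\mcz$, and every constriction with $\ell\in\zz$ is a non-isolated point of $\mcz\cap\{\ell\in\zz\}$. We call such frequencies {\it ordinary}.

\begin{proof}[Proof of Theorem \ref{thgarl}]
Let $L_r(\omega)$ be a garland for an ordinary $\omega$. Take $c=0$, so that $\beta=\ell$. By Proposition \ref{pfirst}, $\ell\to r\neq0$ along the constrictions of $L_r(\omega)$, as $s\to\infty$. So they contain an admissible sequence, and $f$ is symmetric by Proposition \ref{psym}. The converse is Corollary \ref{cexist} with $c=0$.

If the garland is straight, shift time to make $f$ even. Proposition \ref{pal} and Lemma \ref{lharm} show that $f$ is harmonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thall}]
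All but countably many levels in $(\min f,\max f)$ are good. Indeed, on an interval of regular values the roots $\tau_j(c)$ are analytic, and $\frac d{dc}F(\tau_j(c))=c\tau_j'(c)$. An identity $F(\tau_j)\equiv F(\tau_k)$ with $j\neq k$ would make $\tau_j-\tau_k$ constant. This constant would be a period of $f$ smaller than $2\pi$.

If $f$ is symmetric, the constrictions fill a sector for every $\omega$, by Corollary \ref{cexist}. If $f$ is harmonic, they all have $B\in\omega\zz$ \cite{gkfs,bibgl}.

Conversely, let the constrictions for an ordinary $\omega$ fill the sector given by an interval $I$. Take a good level $c\in I$. Every line $\ell+cs=const$ lies in the sector for large $s$. So some strip $1\leq\ell+cs\leq C$ contains constrictions with arbitrarily large $s$. They form an admissible sequence, and $f$ is symmetric by Proposition \ref{psym}.

Let already the constrictions with $\ell\in\zz$ fill the sector. Shift time to make $f$ even. By Proposition \ref{pal}, each good $c\in I$ has two preimages and $H(c)=0$. By continuity this holds on a subinterval of $I$. Lemma \ref{lharm} applies.
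\end{proof}

\begin{proof}[Proof of Theorem \ref{thinv}]
Let $\tilde M$ be the monodromy for $\tilde f$, and let $a_0=1/\inf\Omega$. In case (i) take $c=0$. In case (ii) take a common regular value $c$ of the two drives lying inside both ranges; it exists since both have zero mean.

Fix a large $s$. In case (ii) choose $r\in\zz$ with $a_0+1\leq r+cs\leq a_0+2$. For each $\omega\in\Omega$ take the right end of the section of $L_r(\omega)=\tilde L_r(\omega)$ at the height $A=s\omega$. We get infinitely many common zeros of
$$(\tr M)^2-4,\qquad(\tr\tilde M)^2-4$$
with the given $s$, with $a\leq a_0$ and with $|\ell-r|\leq a_0$. They accumulate to a common zero that is non-isolated in the plane $s=const$. As $s\to\infty$, these zeros form an admissible sequence. In case (i) this follows from Proposition \ref{pfirst}, and in case (ii) from the choice of $r$.

For $\delta=\la=0$ one has $\tr M=y_0+y_0^{-1}$. So Lemma \ref{lcurve} applies with $s$ frozen. We get a formal curve with $\sigma=0$ on which both traces equal $\pm2$.

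Suppose that no zero of $f-c$ is congruent to a zero of $\tilde f-c$. Then $\mathcal W$ contains the plane of vectors equal to some $w_1$ at all the zeros of $f-c$ and to some $w_2$ at all the zeros of $\tilde f-c$. A non-zero vector $w$ in this plane satisfies $D_w\xi=0$. Say $w_1\neq0$.

By (\ref{dz}), the element $z=z_1^{\eta_1}$ is not constant, while all the ratios $z_j^{\eta_j}/z$ for the drive $f$ are constant. So the trace of $\diag(v,v^{-1})S_n\cdots S_1$ is a Laurent polynomial in $z$ with constant coefficients. The signs $\eta_j$ alternate. Hence exactly one summand of the trace has degree $n$ in $z$, namely
$$v^{\pm1}\prod_jp_j\mu_jz_j^{\eta_j}\neq0.$$
As the trace equals $\pm2$, the element $z$ is algebraic over the constants. This is a contradiction.

So some zero of $f-c$ is congruent to a zero of $\tilde f-c$. By analyticity, $\tilde f(\tau)=f(\pm\tau+\tau_0)$.
\end{proof}

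\begin{proof}[Proof of Theorem \ref{thone}]
Take $c=0$; then $n=2$, and $a$ is fixed. By Lemma \ref{lfact}, equalities (\ref{two}) hold at the constrictions of $L_r(\omega)$ up to any power of $h$. Let $\Delta(b,h)$ be the series $k_1-k_2$ with $\var=ah$. If $L_r(\omega)$ is a garland, then $\Delta(\ell h,h)$ is smaller than any power of $h$ along a sequence with $h\to0$, $\ell\to r$.

If $\Delta\neq0$, its lowest homogeneous part must vanish at $(r,1)$. This is possible only for finitely many $r$. So $\Delta=0$. In the notation of the proof of Lemma \ref{lgerm}, $k_j|_{\var=h=0}=\sum_de_d(-b)^d$. Hence the two zeros are congruent, and $f$ is symmetric.

For straight garlands, $\ell=r$ and $v^2=1$ imply that $\mch$ is smaller than any power of $h$. The same argument gives $\mch|_{\var=h=0}=H(-b)\equiv0$. By Lemma \ref{lharm}, $f$ is harmonic.
\end{proof}

\end{document}
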